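\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pspace}{\textsc{Pspace}}
\newcommand{\F}{\mathbf{F}}

\title{Interchangeable Blocks make Reachability in Symmetric VASS Easier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
  A vector addition system with states (VASS) with $d$ counters is
  symmetric under a group $G\le S_d$ if its transitions are closed under
  permuting the counters by $G$. Reachability is known to be
  \pspace{}-complete when $G$ is $S_d$ or $A_d$. We show that it is
  \pspace{}-complete also for every maximal imprimitive group
  $S_a\wr S_b$ and every maximal intransitive group. We then show that for
  all primitive groups other than $S_d$ and $A_d$, it is as hard as
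  reachability in unrestricted VASS with $d-\mathcal{O}(\sqrt d\log d)$
  counters. Up to finitely many groups, this gives a dichotomy for the
  maximal subgroups of symmetric groups and for the primitive groups.
\end{abstract}

\section{Introduction}
Vector addition systems with states, or equivalently Petri nets, are a
standard model of concurrency. Their reachability problem is
Ackermann-complete \cite{LS19,CO21,Ler21}, and its cost is governed by the
number of counters. With $d$ counters it lies in level $\F_d$ of the
fast-growing hierarchy \cite{FYZ24}, and with $2k+3$ counters it is
$\F_k$-hard \cite{CJLLO23}. Already $\F_3$-hard problems are not
elementary.

Systems made of identical components have symmetries, and one may hope
that these lower the cost. Kami\'nski and Lasota \cite{KL25} made this
precise. Fix a group $G$ of permutations of the counters, and consider only
VASS whose transitions are invariant under $G$. How does the complexity of
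reachability depend on $G$? They proved that it is \pspace{}-complete for
the symmetric and alternating groups, and that cyclic groups still allow
$\Theta(d)$ free counters to be simulated. They also treated the two wreath
products of a symmetric group with a trivial group. To our knowledge, the
problem has remained open for all other transitive maximal subgroups of
$S_d$. These are the first cases to consider, since enlarging the group
restricts the class of systems.

In this paper, we settle the problem for the maximal subgroups and for the
primitive groups, in all large enough degrees. A maximal imprimitive group
$S_a\wr S_b$ splits the counters into $b$ blocks of size $a$, and permutes
both the blocks and the counters inside each block. We prove that
reachability is \pspace{}-complete for these groups, and also for the
maximal intransitive groups. In contrast, every primitive group other than
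$S_d$ and $A_d$ can simulate $d-\mathcal{O}(\sqrt d\log d)$ free counters.
We do not classify all permutation groups. Our results leave out finitely
many small primitive groups, as well as most of the groups that are neither
primitive nor maximal.

The upper bound of \cite{KL25} rests on a property called fairness: roughly,
if one counter can become large, then all can become large together. The
groups $S_a\wr S_b$ do not have this property. We use instead an idea from
Praveen's study of Petri nets with small vertex cover \cite{Pra10}. When two
places are interchangeable, a surplus in one can be lent to the other by
rewriting some transitions, and recovered later by rewriting some more. This
lets a few special places hold the large values, and an induction in the
style of Rackoff \cite{Rac78} has to deal only with them. In our setting,
two blocks are interchangeable only while both are well filled, and a
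surplus may change hands many times before it can be recovered. We
therefore extend the transfer from pairs of places to cycles of blocks.

\textit{Related work.} The truncation lemma of \cite{Pra10} is derived
there from a lemma on one-counter automata \cite[Lemma 42]{LLT04}. Our
Lemma~\ref{lem:trunc} is the same argument, applied to the difference of two
counters. If the $b$ blocks have equal size and are not permuted among
themselves, an exponential reduction to $b$ counters is given in
\cite{KL25}. Our treatment of intransitive groups is a small extension of
that result. For $S_a\wr S_b$, the reduction gives only a bound that climbs
the fast-growing hierarchy with $b$.

Our induction repeatedly produces systems with one nonnegative counter and
several integer counters. Such systems are studied in \cite{BCG26}; what we
need about them comes from a theorem on Parikh images in \cite{ACH16}.
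Symmetric two-counter machines are the subject of \cite{JKKL26}.

The lower bounds of \cite{KL25} use the values of counters to force the
choice of a permutation, and so does ours. Destroying the symmetries of a
primitive group with a random set of points is a classical method
\cite{Bab81,CNS84}. We combine it with a theorem of Liebeck \cite{Lie84},
which depends on the classification of finite simple groups.

\section{Preliminaries}
A $d$-VASS has a finite set $Q$ of states and a finite set of transitions
$(q,v,q')\in Q\times\Z^d\times Q$. We write $N\ge 1$ for a bound on the
absolute values of the entries of the vectors $v$. A \textit{configuration}
is a pair $q(x)$ with $q\in Q$ and $x\in\N^d$. A \textit{run} of length $n$
is a sequence of configurations $q_0(x_0),\dots,q_n(x_n)$ in which every
$(q_{t-1},x_t-x_{t-1},q_t)$ is a transition. The numbers $0,\dots,n$ are its
\textit{times}, and its first and last configurations are its
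\textit{ends}. A \textit{factor} is the part of a run between two times.

\begin{definition}[\cite{KL25}]
  Let $G\le S_d$ act on vectors by permuting coordinates. A
  \textit{$G$-VASS} is a $d$-VASS that has the transition $(q,g(v),q')$
  whenever it has $(q,v,q')$ and $g\in G$. The reachability problem for
  $G$ asks whether a given $G$-VASS has a run with given ends.
\end{definition}
The group is fixed and numbers are written in binary. The problem is
\pspace{}-hard for every $G\le S_d$ with $d\ge2$ \cite{KL25}. A transitive
group is \textit{primitive} if it preserves no nontrivial partition of the
points. A maximal subgroup of $S_d$ that is not primitive is the full
stabiliser of a subset or of a partition into equal parts. It is thus
$S_k\times S_{d-k}$, or $S_a\wr S_b$ with $ab=d$.

For an example, take $G=S_2\wr S_2$, one state, and the orbit of the vector
$(2,-1\mid 0,0)$. From $(1,1\mid 0,0)$, the first block can grow without
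bound while the second stays empty. With the orbit of $(2,-1\mid 2,-1)$
instead, the totals of the two blocks grow in lockstep, and their
difference never changes. So the blocks cannot in general be kept level
with each other.

We describe sets of vectors by automata. A set $X\subseteq\Z^k$ has
\textit{size at most $s$} if there is a finite automaton with $s$ states
over the alphabet $\{-1,0,1\}^k$ such that $X$ is the set of sums of its
accepted words. The dimension $k$ will always be bounded in terms of $d$.

\begin{theorem}[\cite{ACH16}]
  \label{thm:oca}
  Over a fixed alphabet, every one-counter automaton (with zero tests and
  unit updates) has the same Parikh image as a finite automaton with
  polynomially many states.
\end{theorem}
Thus the sums of the words accepted by a one-counter automaton form a set of
polynomial size. The counter may range over $\Z$, as its sign can be kept in
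the state. In particular, sets of polynomial size are closed under
intersection with a linear equation or inequality whose coefficients are
polynomially bounded. They are clearly closed under products, projections
and polynomially many unions. We will freely apply a bounded number of these
operations.

A \textit{sound relation} is a set of triples $(z,z',m)$ such that there is
a run of length $m$ from the configuration $z$ to the configuration $z'$.
It has polynomial size if, for each pair of states, the corresponding subset
of $\Z^{2d+1}$ does. Sound relations are composed by adding the lengths,
and a bounded number of compositions preserves polynomial size.

\section{Transfers between Blocks}
This section explains how tokens can be moved by permuting some steps of a
run. It contains the technical lemmas on which the upper bounds rest.

Suppose that the counters are partitioned into blocks, and that $G$ contains
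all transpositions inside each block. We write $y_j(t)$ for the sum of the
counters of block $j$ at time $t$. A configuration is
\textit{$D$-balanced} if counters in the same block differ by at most $D$,
and a run is $D$-balanced if all its configurations are. Put $W=2N$. The
proof of the following lemma is in the Appendix.

\begin{lemma}[Truncation lemma, after \cite{Pra10,LLT04}]
  \label{lem:trunc}
  Suppose a run has $D$-balanced ends but is not $(D+W^2+W^3)$-balanced.
  Then there is a run with the same ends, length and block sums, and with a
  smaller value of $\sum_t\sum_\ell x_t(\ell)^2$.
\end{lemma}

From now until Theorem~\ref{thm:imprimitive}, $G=S_a\wr S_b$ with
$a,b\ge2$. For a nonempty set $A$ of blocks, let
$\mu_A(t)=\max_{j\in A}y_j(t)$. Put $c=2aN$. One step changes each of the
functions $\mu_A$, $y_j-y_i$ and $\mu_A-y_i$ by at most $c$.

\begin{definition}
  A \textbf{$K$-cycle} in a run consists of distinct blocks
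  $j_0,\dots,j_r$, $r\ge1$, and times
  $u_0<v_0\le u_1<v_1\le\dots\le u_r<v_r$ with the following property,
  where $j_{r+1}=j_0$. For each $s$, the difference $y_{j_{s+1}}-y_{j_s}$
  is larger at $v_s$ than at $u_s$ by at least $K$. The intervals
  $[u_s,v_s]$ are the \textbf{windows} of the cycle. For $s\ge1$, block
  $j_s$ is \textbf{exposed} during $[u_{s-1},v_s]$. Block $j_0$ is exposed
  during the first and the last window.
\end{definition}
Intuitively, block $j_{s+1}$ does better than $j_s$ in window $s$, so
exchanging their roles in some steps moves tokens from $j_{s+1}$ to $j_s$.
Block $j_0$ receives a loan in the first window. The deficit is handed from
block to block, and the loan is repaid in the last window. A block needs to
be well filled only while it is exposed.

\begin{lemma}[Transfer lemma]
  \label{lem:transfer}
  For every $D$ there is a number $K\ge c$, polynomial in $D+N$, with the
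  following property. Suppose a $D$-balanced run has a $K$-cycle in which
  every block has sum at least $a(D+K)$ whenever it is exposed. Then there
  is a run with the same ends and length, and there are numbers
  $0\le e(t)\le K$, not all zero but zero outside $[u_0,v_r]$, such that at
  each time $t$:
  \begin{enumerate}
    \item the sum of block $j_0$ has increased by $e(t)$;
    \item the other sums have changed only in exposed blocks; these changes
      add up to $-e(t)$, and their absolute values to at most $3e(t)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The \textit{shape} of a block is its vector of counters minus their
  minimum. Two blocks have at most $P=(D+1)^{2a}$ pairs of shapes. Put
  $K_0=c(P+2)$ and $K=K_0^{b+3}$.

  Fix a window $s$, and write $i=j_s$, $j=j_{s+1}$ and $f=y_j-y_i$. To
  \textit{swap} a factor is to apply to each of its steps the element of
  $G$ that exchanges blocks $i$ and $j$ counter by counter. Suppose both
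  blocks have the same shape at time $t$ as at time $t'>t$. Then each of
  them changes by a constant vector between these times. Swapping $[t,t']$
  therefore moves $\delta=(f(t')-f(t))/a$ tokens from every counter of $j$
  to the corresponding counter of $i$.

  We look for many such factors. Let $h=K_0-c$ and $\lambda_k=f(u_s)+kh$.
  For $0\le k<K_0^{b+2}$, let $\beta_k$ be the first time in the window with
  $f\ge\lambda_{k+1}$, and let $\alpha_k$ be the last earlier time in the
  window with $f<\lambda_k+c$. As $f(\beta_{k-1})<\lambda_k+c$, we have
  $\beta_{k-1}\le\alpha_k$. On $[\alpha_k,\beta_k]$, the function $f$ stays
  in $[\lambda_k,\lambda_k+K_0)$ and rises by more than $cP$.

  Consider the times in this interval at which $f$ is smaller than at all
  its later times. Consecutive ones differ in value by at most $c$, so there
  are more than $P$ of them. Two of them, $t<t'$, have the same pair of
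  shapes. The factor $[t,t']$ has $1\le\delta<K_0$, and $f\ge f(t)$
  throughout it. In the last window, $s=r$, we use instead the times at
  which $f$ is larger than at all earlier times of the interval. This gives
  $f\le f(t')$ throughout the factor.

  In each window $s$, at least $K_0^{b+1}$ of these factors have a common
  value $\delta_s$. There are at most $b$ windows, so
  $M=K_0\prod_s\delta_s$ satisfies $K_0\le M\le K_0^{b+1}$. In window $s$,
  swap $M/\delta_s$ factors with value $\delta_s$. This moves $M$ tokens
  from each counter of $j_{s+1}$ to the corresponding counter of $j_s$. The
  moves cancel around the cycle, so the ends are unchanged.

  The vector moved by a prefix of a swapped factor has a sum of absolute
  value below $K_0$, and its entries differ by at most $4D\le K_0$. Hence no
  counter ever changes by more than $M+2K_0\le K$. Only counters of exposed
  blocks can decrease, and these were at least $K$. So we have a run.

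  Finally, let $\sigma$ be the total number of tokens moved so far in the
  current window. By the choice of factors, $0\le\sigma\le aM+K_0$ in the
  windows $s<r$, and $-K_0\le\sigma\le aM$ in window $r$. The gain $e$ of
  block $j_0$ is $\sigma$ in window $0$, it is $aM-\sigma$ in window $r$,
  and it is $aM$ in between. So $0\le e\le K$. In a window $0<s<r$, the sums
  of $j_s$ and $j_{s+1}$ have changed by $\sigma-aM$ and $-\sigma$, and
  $|\sigma-aM|+|\sigma|\le 3aM$. At all other times, at most one sum other
  than that of $j_0$ has changed, and by $-e$.\qed
\end{proof}

The number $K$ is polynomial because a cycle has boundedly many windows. We
next describe a situation in which such a cycle can be found.

\begin{definition}
  A \textbf{peak} of height $V$ of a function $g$ consists of times
  $t_1<t_2<t_3$ with $g(t_2)\ge\max(g(t_1),g(t_3))+V$. A block $j\in A$ has
  a \textbf{comeback} of depth $V$ in $A$ if $\mu_A-y_j$ has a peak of
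  height $V$ and is zero at $t_1$ and $t_3$.

  The \textbf{$V$-leaders} of $A$ from a time $\tau_1$ are defined as
  follows. The leader $j_s$ is a block that attains $\mu_A$ at time
  $\tau_s$, and $\tau_{s+1}$ is the first later time, if there is one, at
  which $\mu_A-y_{j_s}\ge V$.
\end{definition}
Intuitively, we follow the largest block, but change to another only when it
has a clear lead. From $\tau_s$ to $\tau_{s+1}$ we have
$y_{j_s}>\mu_A-V-c$. On an interval without comebacks of depth $V$, the
$V$-leaders are distinct.

\begin{lemma}
  \label{lem:peak}
  Let $V\ge K\ge c$, $i\notin A$ and $g=\mu_A-y_i$. Suppose $t_1<t_2<t_3$ is
  a peak of $g$ of height $2V$, and no block has a comeback of depth $V$ in
  $A$ during $[t_1,t_3]$. Then $[t_1,t_3]$ contains a $K$-cycle with
  $j_0=i$ and $j_1,\dots,j_r\in A$ such that
  \begin{enumerate}
    \item $y_{j_s}\ge\mu_A-3V$ whenever $j_s$ is exposed, for $s\ge1$;
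    \item $g\le\max(g(t_1),g(t_3))+3V$ whenever $i$ is exposed.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $\tau_1\le t_2$ be the first time after $t_1$ with $g\ge g(t_1)+K$.
  Let $u\ge t_2$ be the last time before $t_3$ with $g\ge g(t_3)+2V$. Take
  the $V$-leaders $j_1,\dots,j_r$ of $A$ from $\tau_1$ with $\tau_r\le u$
  and $r$ maximal. They are distinct.

  The first window ends at $\tau_1$ and starts at the last earlier time with
  $y_{j_1}-y_i\le g(t_1)$. Such a time exists in $[t_1,\tau_1)$. In this
  window $y_{j_1}-y_i>g(t_1)-c$ and $g<g(t_1)+K+c$, which gives both claims.

  For $1\le s<r$, window $s$ ends at $\tau_{s+1}$ and starts at the last
  earlier time with $y_{j_{s+1}}\le y_{j_s}$. That time is at least
  $\tau_s$. The difference rises by at least $V$ over the window, and
  $y_{j_{s+1}}>y_{j_s}-c>\mu_A-V-2c$ in it.

  The last window starts at $u$. Let $f=y_{j_r}-y_i$. Then $f(u)>g(u)-V$,
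  whereas $f(t_3)\le g(t_3)\le g(u)-2V$. So there is a first time in
  $(u,t_3]$ with $f\le f(u)-K$, and we end the window there. In this window
  $g\le g(u)\le g(t_3)+3V$ and $f>g(u)-V-K-c\ge g-3V$. Between the windows,
  the exposed block is the current leader.\qed
\end{proof}

\section{\pspace{} algorithm for the maximal groups that are not primitive}
Here we will bound the length of shortest runs. We argue by induction on the
set $L$ of blocks that stay large. These play the part of the special places
of \cite{Pra10}, and receive whatever the other blocks can spare.

Fix a set $L$ of blocks, with complement $J$, and a number $D$. Let
$D_1=D+W^2+W^3$, let $K$ be the number that Lemma~\ref{lem:transfer} gives
for $D_1$, and put
\[
  V=18^bK,\qquad T_0=a(D_1+K)+19V .
\]

\begin{definition}
  A run is \textbf{$H$-high} if $y_i\ge H$ at all times for all $i\in L$. It
  is \textbf{reduced} if, among the $H$-high runs with the same ends and
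  length, it lexicographically minimises
  \[
    \Bigl(\ \sum_t\sum_{j\in J}y_j(t),\quad \sum_t\sum_{j}y_j(t)^2,\quad
    \sum_t\sum_\ell x_t(\ell)^2\ \Bigr).
  \]
\end{definition}
Intuitively, a reduced run first moves as many tokens as it can into $L$. It
then levels the blocks, and finally the counters inside each block.

\begin{lemma}
  \label{lem:reduced}
  Let $H\ge a(D_1+K)$. A reduced $H$-high run with $D$-balanced ends has the
  following properties.
  \begin{enumerate}
    \item It is $D_1$-balanced.
    \item During an interval on which $\mu_J\ge T_0$, no block has a
      comeback of depth $V$ in $J$.
    \item During such an interval, $\mu_J-y_i$ has no peak of height $2V$,
      for any $i\in L$.
    \item For $i,j\in L$, the function $\max(y_j-y_i,0)$ has no peak of
      height $V$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Item 1 follows from Lemma~\ref{lem:trunc}. For the others we first make
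  a calculation. Suppose that Lemma~\ref{lem:transfer} is applied to a cycle
  with $j_0=i$ and the other blocks in $A$, and that $U\ge K$. Suppose also
  that $y_i\le\mu_A-15U$ throughout the cycle, and that the exposed blocks
  of $A$ are within $3U$ of $\mu_A$. Let $\Delta_j$ be the change in $y_j$
  at some time. Since the $\Delta_j$ add up to zero, the sum
  $\sum_j y_j^2$ changes by
  \begin{equation}
    \label{eq:squares}
    2\sum_j(y_j-\mu_A)\Delta_j+\sum_j\Delta_j^2
    \ \le\ -30Ue+18Ue+10e^2\ \le\ -2Ue .
  \end{equation}
  So the second component of the measure decreases.

  For item 2, we prove by induction on $|A|$ that, for $A\subseteq J$, there
  is no comeback of depth $18^{|A|-1}K$ in $A$ during an interval on which
  $\mu_A\ge T_0$. This is trivial for $|A|=1$. Otherwise put
  $U=18^{|A|-2}K$, and suppose that $i$ has a comeback of depth $18U$ with
  middle time $t_2$. Let $g=\mu_A-y_i$. Take the last time before $t_2$ and
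  the first time after $t_2$ at which $g\le16U$. From the one to the other,
  $g\ge 15U$, so $\mu_A=\mu_{A\setminus\{i\}}$, and $g$ has a peak of height
  $2U$. By the induction hypothesis, Lemma~\ref{lem:peak} applies to
  $A\setminus\{i\}$ and $U$. In the resulting cycle every exposed block,
  including $i$, has sum at least $T_0-19U\ge a(D_1+K)$. So
  Lemma~\ref{lem:transfer} applies. It leaves $L$ and the first component
  unchanged, and decreases the second by \eqref{eq:squares}. This is a
  contradiction.

  For item 3, a peak gives a cycle by item 2 and Lemma~\ref{lem:peak} with
  $A=J$. Its exposed blocks have sum at least $T_0-3V$ or $H$. The transfer
  does not decrease any block sum in $L$, and it decreases the first
  component.

  For item 4, let $f=y_j-y_i$, and let $t_2$ be the middle time of a peak.
  Then $f(t_2)\ge18K$. Take the last time before $t_2$ and the first time
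  after $t_2$ at which $f\le f(t_2)-2K$. From the one to the other,
  $f\ge15K$. Apply Lemma~\ref{lem:peak} with $A=\{j\}$ and with $K$ in place
  of $V$, and then Lemma~\ref{lem:transfer}. Block $j$ loses at most $K$, so
  it stays above the old value of $y_i$ and the run stays $H$-high. The
  first component is unchanged and the second decreases by
  \eqref{eq:squares}.\qed
\end{proof}

Call a function \textit{$E$-monotone} on an interval if it never drops by
more than $E$ from an earlier time to a later one, or never rises by more
than $E$.

\begin{lemma}
  \label{lem:cut}
  In the setting of Lemma~\ref{lem:reduced}, let $i,j\in L$ and
  $f=y_j-y_i$. There is a \textbf{cut time} such that, on either side of it,
  $f$ is $4V$-monotone, and $f\ge-2V$ throughout or $f\le2V$ throughout.
\end{lemma}
\begin{proof}
  Let $t_0$ minimise $|f|$, and put $m_0=|f(t_0)|$. We consider the times
  $t\ge t_0$; the other side is symmetric. Call $t$ \textit{far} if
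  $|f(t)|\ge m_0+V$. If $t$ is far and $f(t)>0$, item 4 of
  Lemma~\ref{lem:reduced} gives $f(t')>f(t)-V\ge0$ for all $t'>t$. The same
  holds for $-f$. So we may assume that $f$ is positive at all far times,
  and that $f(t_0)\ge0$ if there are none.

  If $f$ is negative at some time, then $m_0\le c$ and that time is not far.
  Hence $f>-c-V\ge-2V$. A drop from a far time is less than $V$. A drop from
  any other time starts below $m_0+V$. It ends at a value of at least $m_0$,
  or else $m_0\le c$ and it ends above $-2V$. In both cases it is at most
  $4V$.\qed
\end{proof}

So, apart from boundedly many cuts, only the lowest block of $L$ needs to be
followed exactly. The next lemma uses this to carry out the induction.

\begin{lemma}
  \label{lem:induction}
  For every $L$ and $D$ there are a number $H$ and a sound relation $R$ such
  that the following holds. If $D$-balanced configurations $z,z'$ are joined
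  by an $H$-high run, then $(z,z',m)\in R$ for some $m$. Both $H$ and the
  size of $R$ are polynomial in $|Q|+N+D$.
\end{lemma}
\begin{proof}
  We use downward induction on $|L|$. For each $j\in J$, the hypothesis for
  $L\cup\{j\}$ and $D_1$ gives a number and a relation. Let $H'\ge aD_1$ be
  a polynomial bound on these numbers. Let $R'$ consist of the identity, the
  single steps, and the compositions of at most $b$ of these relations. Put
  \[
    T=T_0+H'+2c,\quad H_1=H'+3V+a,\quad E=2bV+4D_1,\quad
    H=a(H_1+2E+D_1).
  \]
  We may assume that the given run is reduced.

  \emph{Hills.} Call a configuration \textit{low} if $\mu_J\le T$. If $J$ is
  empty, every configuration is low. The low configurations split the run
  into \textit{moves}. A move is either a single step between low
  configurations, or a \textit{hill}, along which $\mu_J\ge T-c\ge T_0$. By
  item 2 of Lemma~\ref{lem:reduced}, a hill has at most $b$ $V$-leaders of
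  $J$. While a block leads, its sum is at least $T-V-2c\ge H'$. Thus a hill
  consists of at most $b$ factors, each covered by the induction hypothesis.
  So the ends of every move are related by $R'$.

  \emph{Jumps.} The \textit{control} of a low configuration consists of its
  state and the counters in the blocks of $J$. There are polynomially many
  controls. We call the remaining counters $L$-counters. For controls
  $p,p'$, a \textit{jump} from $p$ to $p'$ is a pair $(\Delta,m)$ for which
  there is a triple $(w,w',m)\in R'$ such that
  \begin{itemize}
    \item $w$ and $w'$ have controls $p$ and $p'$, and $w'-w=\Delta$ on the
      $L$-counters;
    \item $\min(w(\ell),w'(\ell))\le H_1$ for every $L$-counter $\ell$.
  \end{itemize}
  The jumps from $p$ to $p'$ form a set of polynomial size. Suppose that
  $z,z'$ have controls $p,p'$, differ by $\Delta$ on the $L$-counters, and
  have all $L$-counters at least $H_1$. Then $z-w=z'-w'\ge0$, so there is a
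  run of length $m$ from $z$ to $z'$.

  Conversely, every move between low configurations is described by a jump.
  For a single step, lower each $L$-counter as far as possible. For a hill
  from $t_1$ to $t_2$, we have $\mu_J\le T$ at both ends and $\mu_J\ge T-c$
  throughout. Item 3 of Lemma~\ref{lem:reduced} then gives
  \[
    y_i(t)\ \ge\ \min(y_i(t_1),y_i(t_2))-3V
    \qquad\text{for } i\in L,\ t_1\le t\le t_2 .
  \]
  Lower all counters of block $i$ by a common amount, so that this minimum
  comes to lie in $[H'+3V,H_1)$. The lowered hill is $D_1$-balanced and its
  sums in $L$ are at least $H'\ge aD_1$. So it is still a run. It has the
  same leaders as before, so its ends are related by $R'$, and they witness
  a jump.

  \emph{Stretches.} A \textit{stretch} is a sequence $z_0,\dots,z_k$ of
  controls with integer values for the $L$-counters, in which consecutive
  members differ by a jump, and for which there is an $L$-counter $\ell_0$
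  such that
  \begin{enumerate}
    \item[(i)] $z_t(\ell_0)\ge H_1+2E$ for all $t$;
    \item[(ii)] for every $L$-counter $\ell$, the function
      $z_t(\ell)-z_t(\ell_0)$ is $E$-monotone, and is at least $-E$ for
      $t=0$ and $t=k$.
  \end{enumerate}
  If $L$ is empty, these conditions are omitted. Let $S$ consist of the
  triples $(z_0,z_k,m)$, where $m$ is the total length of the jumps of a
  stretch. By (ii), the differences are at least $-2E$ for all $t$. By (i),
  all $L$-counters are then at least $H_1$. Hence $S$ is sound.

  The relation $S$ has polynomial size. Fix $\ell_0$ and a direction of
  monotonicity for each $\ell$. We build an automaton whose main states
  record a control and, for each $\ell$, the distance in $[0,E]$ of
  $z_t(\ell)-z_t(\ell_0)$ from its running maximum or minimum. The jumps
  that lead from one main state to another are selected by boundedly many
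  linear conditions. They form a set of polynomial size, and we insert an
  automaton for this set between the two states. Initial loops generate
  $z_0$ in both the source and the target coordinates, and the jumps are
  added to the target and length coordinates. One integer counter follows
  $z_t(\ell_0)-H_1-2E$, and is tested for nonnegativity in the main states.
  Now apply Theorem~\ref{thm:oca}, and intersect with the conditions on
  $z_0$ and $z_k$ in (ii).

  \emph{Assembling the run.} Choose a cut time for each pair of blocks in
  $L$. At most $b^2+2$ moves contain a cut time or have an end that is not
  low. Consider a maximal sequence of other moves. By Lemma~\ref{lem:cut},
  we can orient each pair in $L$ from $i$ to $j$ so that $y_i\ge y_j-2V$
  along the whole sequence. Every tournament has a vertex that can be
  reached from all others. So, if $L$ is nonempty, some block $i_0\in L$
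  satisfies $y_i\ge y_{i_0}-2bV$ for all $i\in L$. Let $\ell_0$ be a counter
  of $i_0$.

  For a counter $\ell$ of block $i$, the difference $x_t(\ell)-x_t(\ell_0)$
  is within $2D_1$ of $(y_i(t)-y_{i_0}(t))/a$. This gives (ii). Also
  $x_t(\ell_0)\ge H/a-D_1$, which gives (i). So the low configurations of
  the sequence form a stretch. We can therefore take for $R$ the composition
  of $2b^2+5$ copies of $R'\cup S$. The induction has at most $b+1$ levels,
  so all bounds are polynomial.\qed
\end{proof}

\begin{theorem}
  \label{thm:imprimitive}
  Let $a,b\ge2$ and $G=S_a\wr S_b$. If a $G$-VASS has a run between two
  configurations with entries at most $D$, then it has one of length
  polynomial in $|Q|+N+D$. Reachability for $G$ is \pspace{}-complete.
\end{theorem}
\begin{proof}
  Apply Lemma~\ref{lem:induction} with $L=\emptyset$, and fix the first two
  components of $R$ to the given configurations. What remains is a nonempty
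  set of lengths of runs, of polynomial size. A shortest accepted word of
  its automaton yields a polynomial length. With binary input this length is
  at most exponential, so the run can be guessed step by step in polynomial
  space. Savitch's theorem gives the upper bound, and hardness is from
  \cite{KL25}.\qed
\end{proof}

For intransitive groups, the truncation lemma alone is enough.

\begin{theorem}
  \label{thm:intransitive}
  For $0<k<d$, reachability for $S_k\times S_{d-k}$ is \pspace{}-complete.
\end{theorem}
\begin{proof}
  Take the two orbits as blocks, and let $D$ bound the entries of the given
  configurations. By Lemma~\ref{lem:trunc}, we need only consider
  $(D+W^2+W^3)$-balanced runs. Store the shapes of both blocks in the state,
  and keep the minimum of each block in a counter. This gives a $2$-VASS
  whose runs correspond step by step to the balanced runs. Its number of
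  states and its entries are polynomial in $|Q|+N+D$. In a $2$-VASS,
  shortest runs have length polynomial in the unary size of the instance
  \cite{BEF21}. We conclude as before.\qed
\end{proof}

\section{The primitive groups}
We now turn to groups under which no transfer need be possible. Some
counters will be kept at zero, and every transition will decrement almost
all the others. A permuted transition can then be taken only if it almost
preserves the set of nonzero counters.

\begin{lemma}
  \label{lem:simulate}
  Let $G\le S_d$, and let $C$ be a nonempty set of counters such that no
  $g\in G$ has $|g(C)\setminus C|=1$. Suppose that the setwise stabiliser of
  $C$ has $k$ orbits on $C$. Then reachability for $k$-VASS reduces in
  polynomial time to reachability for $G$.
\end{lemma}
\begin{proof}
  Let $n=|C|$, and let $o(\ell)\in\{1,\dots,k\}$ be the orbit of
  $\ell\in C$. Encode $x\in\N^k$ by giving each $\ell\in C$ the value
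  $(n+1)x(o(\ell))+n$, and all other counters the value $0$. Replace each
  transition $(q,v,q')$ by a path of $n$ transitions through new states, one
  for each $\ell\in C$. The transition for $\ell$ adds
  $(n+1)v(o(\ell))+n-1$ to $\ell$, subtracts $1$ from the rest of $C$, and
  leaves the other counters alone. Close the transitions under $G$.

  The unpermuted path adds $(n+1)v(o(\ell))$ to each $\ell\in C$. A counter
  loses at most $n-1$ before its own step, and decreases to its final value
  afterwards. So every run of the $k$-VASS can be simulated.

  Conversely, suppose the counters outside $C$ are zero, and the image under
  $g$ of the transition for $\ell$ is taken. Then
  $g(C\setminus\{\ell\})\subseteq C$, so $g(C)=C$ by hypothesis. Hence the
  counters outside $C$ remain zero, and the sum over each orbit changes as
  it would for $g=1$. After each complete path, the sum over orbit $O$ is
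  thus $|O|((n+1)\xi+n)$, where $\xi$ is the value in $\Z$ of the simulated
  counter. As this sum is nonnegative, $\xi\ge0$. So a run between two
  encodings yields a run between the encoded configurations.\qed
\end{proof}

For the cyclic group of degree $d\ge7$, the complement of $\{0,1,3\}$ in
$\Z/d\Z$ gives $k=d-3$. The lemma also shows that
Theorem~\ref{thm:imprimitive} does not extend to three levels. In
$S_a\wr S_b\wr S_b$ with $a\ge2$, let $C$ contain $i$ of the smallest blocks
from the $i$-th large block, for $1\le i\le b$. Then $|g(C)\setminus C|$ is
always a multiple of $a$, and $k=b$.

A \textit{base} of a permutation group is a set of points whose pointwise
stabiliser is trivial.

\begin{theorem}[\cite{Lie84}]
  \label{thm:liebeck}
  A primitive group $G$ of degree $d$ has a base of size less than
  $9\log_2d$, or else $(A_m)^r\le G\le S_m\wr S_r$, where $G$ acts on
  $r$-tuples of $k$-element subsets of $\{1,\dots,m\}$ and
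  $d=\binom mk^r$.
\end{theorem}

\begin{lemma}
  \label{lem:anchor}
  Let $d$ be large enough, and let $G\le S_d$ be primitive and different
  from $S_d$ and $A_d$. There is a set $Z$ of at most $288\sqrt d\ln d$
  points such that $|g(Z)\setminus Z|\ge2$ for all $g\in G\setminus\{1\}$.
\end{lemma}
\begin{proof}
  Put each point in $Z$ independently with probability
  $p=144\ln d/\sqrt d\le1/2$. With probability at least $1/2$, we have
  $|Z|\le2pd$.

  Suppose that $g$ moves $\nu(g)>0$ points. These contain at least
  $\nu(g)/3$ disjoint pairs $(x,g(x))$. Each pair independently satisfies
  $x\in Z$ and $g(x)\notin Z$ with probability at least $p/2$. Split the
  pairs as evenly as possible into two halves. If $|g(Z)\setminus Z|\le1$,
  then one half contains no such pair. This has probability at most
  $3\exp(-p\nu(g)/12)$. So it suffices to show that
  \begin{equation}
    \label{eq:union}
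    \sum_{g\ne1}\exp(-p\nu(g)/12)
  \end{equation}
  tends to $0$ as $d$ grows, uniformly in $G$. We use
  Theorem~\ref{thm:liebeck}.

  Suppose that $G$ has a base of size $\beta<9\log_2d$. Then
  $|G|\le d^\beta$. The points moved by $g\ne1$ meet every image of the base
  under $G$. Averaging over these images and using transitivity gives
  $\nu(g)\ge d/\beta$. So \eqref{eq:union} is at most
  $d^{\beta-12\sqrt d/\beta}$, which tends to $0$.

  In the other case, we may assume $1\le k\le m/2$. As $G$ does not contain
  $A_d$, we have $k\ge2$ or $r\ge2$. Hence $m\le2\sqrt d$. Also $m^r\le d$
  and $r\le\log_2d$. An element that permutes the $r$ coordinates
  nontrivially moves at least $d/2$ points, since one coordinate of a fixed
  point is determined by another. There are at most
  $r!\,m^{mr}\le d^{\log_2d+2\sqrt d}$ such elements, and each contributes
  at most $d^{-6\sqrt d}$ to \eqref{eq:union}.

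  It remains to consider $g=(g_1,\dots,g_r)\in(S_m)^r$. Let $w\ge2$ be the
  largest number of elements moved by any $g_i$, and fix such an $i$. Choose
  uniformly a $k$-element set $X$, an element $u\in X$ and an element
  $u'\notin X$, and let $X'=X\cup\{u'\}\setminus\{u\}$. If $g_i$ preserves
  both $X$ and $X'$, it fixes $u$. Each of $X$, $X'$ and $u$ is uniformly
  distributed, so $g_i$ moves a fraction at least $w/(2m)$ of all
  $k$-element sets. Thus $\nu(g)\ge w\sqrt d/4$, and $g$ contributes at most
  $d^{-3w}$. There are at most $m^{wr}\le d^w$ elements with a given $w$,
  and $\sum_{w\ge2}d^{-2w}$ tends to $0$.\qed
\end{proof}

\begin{theorem}
  \label{thm:dichotomy}
  There is a number $d_0$ such that the following holds for every
  $d\ge d_0$ and every group $G$ that is primitive or maximal in $S_d$.
  \begin{enumerate}
    \item If $G$ is $S_d$ or $A_d$, or is not primitive, then reachability
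      for $G$ is \pspace{}-complete.
    \item Otherwise, reachability for VASS with
      $d-\lfloor288\sqrt d\ln d\rfloor$ counters reduces to it in polynomial
      time. In particular, it is $\F_k$-hard for some
      $k=d/2-\mathcal{O}(\sqrt d\log d)$, and it is not elementary.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Item 1 combines \cite{KL25} with Theorems~\ref{thm:imprimitive}
  and~\ref{thm:intransitive}, and holds for all $d\ge2$. For item 2, let $C$
  be the complement of the set $Z$ from Lemma~\ref{lem:anchor}. Then
  $|g(C)\setminus C|=|g(Z)\setminus Z|\ge2$ for all $g\ne1$. So the
  stabiliser of $C$ is trivial, and Lemma~\ref{lem:simulate} applies with
  $k=|C|$. The last claim follows from the lower bound of
  \cite{CJLLO23}.\qed
\end{proof}

\section{Conclusion}
By transferring tokens around cycles of interchangeable blocks, we proved
that reachability is \pspace{}-complete for VASS symmetric under
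$S_a\wr S_b$, although these groups are not fair. The maximal intransitive
groups have the same complexity. Primitive groups other than $S_d$ and $A_d$
save at most $\mathcal{O}(\sqrt d\log d)$ counters. The degree of our
polynomial bound on runs depends on $a$ and $b$, and we do not know whether
the \pspace{} bound survives when these are part of the input. The small
primitive groups remain to be examined. Towards a classification of all
groups, the next case is a direct product of $n$ copies of $S_a\wr S_b$.
Whether its level in the fast-growing hierarchy is bounded in terms of $n$
alone is left open.

\appendix
\section{Proof of the Truncation Lemma}
\begin{proof}[of Lemma~\ref{lem:trunc}]
  There are counters $\ell,\ell'$ in one block and a time $t_2$ at which
  $f(t)=x_t(\ell)-x_t(\ell')$ exceeds $D+W^2+W^3$. At both ends of the run,
  $f\le D$. Let $t_1$ be the last time before $t_2$, and $t_3$ the first
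  time after $t_2$, with $f\le D+W^2$.

  A step changes $f$ by at most $W$. So more than $W^2$ steps between $t_1$
  and $t_2$ increase $f$, and $W$ of them increase it by a common amount
  $w_1\le W$. Likewise, $W$ steps between $t_2$ and $t_3$ decrease $f$ by a
  common amount $w_2\le W$. Apply the transposition of $\ell$ and $\ell'$ to
  $w_2$ steps of the first kind and to $w_1$ steps of the second kind.

  By time $t$, this has moved some number $s(t)\in[0,W^2]$ of tokens from
  $\ell$ to $\ell'$. We have $s(t_2)=w_1w_2>0$, and $s(t)=0$ unless
  $t_1<t<t_3$. For these times $x_t(\ell)\ge f(t)>s(t)$, so no counter
  becomes negative. The ends and the block sums are unchanged. The sum of
  the squares at time $t$ changes by $2s(t)(s(t)-f(t))$, which is never
  positive and is negative at $t_2$.\qed
\end{proof}

\end{document}
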